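\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\exc}{\mathsf{exc}}

\title{A short proof that graph modification of bounded size\\ to minor-closed classes is as fast as vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Morelle, Sau, and Thilikos proved that \textsc{$\Lcal$-Replacement to $\Hcal$} can be solved in time $2^{\poly(k)}\cdot n^2$ for every minor-closed class $\Hcal$ and every hereditary replacement action $\Lcal$. We give a short proof of this theorem, including its annotated version. The proof uses no renditions, flaps, tilts, homogeneous flat walls, or apex grids, and it cites no irrelevant vertex theorem. Its main tool is a lemma that combs a linkage through nested connected separators without any planarity assumption. This lemma lets us exchange a whole region of the graph for a smaller region with the same behavior.
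\end{abstract}

\section{Introduction}

In a graph modification problem we fix a target class $\Hcal$ and some permitted local changes, and we ask whether a change of size at most $k$ can bring a given $n$-vertex graph into $\Hcal$. When $\Hcal$ is minor-closed, logical meta-theorems solve a very wide range of such problems in time $f(k)\cdot n^2$, but they give no usable bound on $f$~\cite{SST25}.

Explicit bounds came first for vertex deletion. After a series of results on planarization, among them~\cite{MS12,JLS14}, Sau, Stamoulis, and Thilikos~\cite{SST22,SST23} obtained time $2^{\poly(k)}\cdot n^3$ for every minor-closed class. Morelle, Sau, Stamoulis, and Thilikos~\cite{MSST24} improved this to $2^{\poly(k)}\cdot n^2$. Morelle, Sau, and Thilikos~\cite{MST25} then reached the same bound for all modifications described by a hereditary \emph{replacement action}, a notion adapted from Fomin, Golovach, and Thilikos~\cite{FGT19}. These include deleting vertices or edges, contracting edges, identifying vertices, and complementing a subgraph.

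The proof in~\cite{MST25} rests on the flat wall framework of~\cite{SST24}. It combines two versions of the Flat Wall Theorem with homogeneous flat walls, an irrelevant vertex theorem from~\cite{BST23}, and packing and apex-grid lemmas from~\cite{SST23}. Gorsky, Seweryn, and Wiederrecht~\cite{GSW26} recently found polynomial bounds for homogeneous walls. Their result lowers the degree of the polynomial in algorithms of this kind and leaves the structure of the proofs unchanged.

\subparagraph{Our results.}
We give a short proof of the main theorem of~\cite{MST25} and of its annotated version (Theorem~\ref{thm:main}). We do not optimize the degree of the polynomial, and we do not treat the separate bound for surfaces given in~\cite{MST25}.

Apart from textbook facts and treewidth approximation, we cite five results: a routine for finding a wall, a weak form of the Flat Wall Theorem, the Vital Linkage Theorem, subquadratic minor testing, and the bound of~\cite{BST23} on the size of representatives. None of them involves replacement actions. The last one is used only for graphs of small treewidth, as it is in~\cite{MST25}.

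\subparagraph{Our techniques.}
We keep the outline of~\cite{MSST24,MST25}: delete something irrelevant, or branch, or use dynamic programming. We also keep the annotation, and the idea of discarding the part of a solution enclosed by an untouched annulus. The simplification comes from four changes.

\begin{itemize}
\item \emph{Locality replaces flatness.} From a flat wall we retain only a grid of connected bags in which every edge joins nearby bags. We call it a \emph{patch}. All regions that we consider are rectangles centered on one row of the patch, so they are described by intervals.

\item \emph{Whole regions are exchanged.} A pigeonhole argument on intervals gives a region in which all large subregions behave alike. We comb a minor model so that it enters a subregion through a few fixed bags. We then replace this subregion by a smaller one attached to the same bags. The model never has to be redrawn.

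\item \emph{Branching uses only $K_{s,s}$.} Let $s$ bound the order of the excluded minors. Among polynomially many disjoint regions, either one sees fewer than $s$ apices, or $k+s$ of them see the same $s$ apices. In the second case every solution modifies one of these apices.

\item \emph{The running time is amortized.} We need no region of small treewidth. Either some region has at most $\sqrt n$ vertices and is cheap to examine, or we delete more than $\sqrt n$ vertices at once. This is where subquadratic minor testing enters.
\end{itemize}

Several ingredients have earlier sources. Irrelevant vertices and homogeneity go back to Robertson and Seymour~\cite{RS95}, and our bags are essentially the canonical partition of~\cite{SST23}. Combing is due to Golovach, Stamoulis, and Thilikos~\cite{GST23}, who proved it for plane annuli; Claim~\ref{cl:few} is their argument for bounding the number of rivers. We avoid planarity by letting the rerouting permute the rivers and then cancelling the permutations. Permutations induced by linkages are a known tool, see for instance~\cite{FKMPW14}, and connected separators have been used in place of cycles in~\cite{JW22}. Our dynamic programming is a streamlined form of the one in~\cite{MST25}.

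\subparagraph{Organization.}
Section~\ref{sec:def} states the theorem, and Section~\ref{sec:walls} turns a flat wall into a patch. Section~\ref{sec:algo} derives the algorithm from three ingredients, which are proved in Sections~\ref{sec:irr}, \ref{sec:obl}, and~\ref{sec:tw}. Section~\ref{sec:concl} has some closing remarks.

\section{Definition of the problem and main result}\label{sec:def}

\subsection{Basic definitions}

Graphs are finite and simple, and we follow~\cite{Diestel} for standard terminology. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if an edge joins them. The \emph{neighbors} of a set are the vertices outside it that are adjacent to it. We write $[t]=\{1,\dots,t\}$. An \emph{interval} $[a,b]$ has integer ends and \emph{length} $b-a$.

We fix a finite collection $\Fcal$ of graphs, and we let $\Hcal=\exc(\Fcal)$ be the class of graphs with no minor in $\Fcal$. We may assume that $\Fcal$ is non-empty and that its members are non-empty, as otherwise the problem is trivial. Let $s$ be the largest number of vertices of a graph in $\Fcal$, so that $K_s\notin\Hcal$. Hidden constants and polynomials may depend on $s$, and on nothing else.

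\subsection{Definition of the problem}

\subparagraph{Modifications.}
A \emph{modification} of a graph $G$ is a triple $\mu=(S,H,\phi)$. Here $S\subseteq V(G)$ is the set of \emph{modified} vertices, $H$ is a graph disjoint from $G$, and $\phi\colon S\to V(H)\cup\{\emptyset\}$ has every vertex of $H$ in its image. The graph $G^\mu$ is the union of $G-S$ and $H$, together with an edge $u\phi(v)$ for each $uv\in E(G)$ with $u\notin S$, $v\in S$, and $\phi(v)\ne\emptyset$. For $X\subseteq S$, the \emph{restriction} of $\mu$ to $X$ is
\[
\mu|_X=\bigl(X,\ H[\phi(X)\setminus\{\emptyset\}],\ \phi|_X\bigr),
\]
and we say that $\mu$ \emph{extends} $\mu|_X$. The next two facts follow directly from the definitions.

\begin{observation}\label{obs:mod}
Let $\mu=(S,H,\phi)$ be a modification of $G$.
\begin{enumerate}
\item[(a)] For every $Y\subseteq V(G)$, the graph $(G-Y)^{\mu|_{S\setminus Y}}$ is a subgraph of $G^\mu$. In particular, so is $G-S$.
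\item[(b)] Suppose that $\mu$ extends $\mu_0=(S_0,H_0,\phi_0)$. Let $\psi$ be the partial map from $V(G^{\mu_0})$ to $V(G^\mu)$ that agrees with $\phi$ on $S\setminus S_0$, is undefined where $\phi$ takes the value $\emptyset$, and is the identity elsewhere. Then $N_{G^\mu}(u)=\psi(N_{G^{\mu_0}}(u))$ for every $u\in V(G)\setminus S$.
\end{enumerate}
\end{observation}

\subparagraph{Replacement actions.}
A \emph{replacement action} $\Lcal$ assigns to each graph $H_1$ a non-empty set $\Lcal(H_1)$ of pairs $(H,\phi)$ such that $(V(H_1),H,\phi)$ is a modification of $H_1$. A modification $(S,H,\phi)$ of $G$ is \emph{allowed} if $(H,\phi)\in\Lcal(G[S])$. The action is \emph{hereditary} if all restrictions of allowed modifications are allowed.

In~\cite{MST25} the vertices are ordered, for the sole purpose of keeping track of them during a modification. Accordingly, $\Lcal$ is invariant under renaming vertices. Our algorithm accesses $\Lcal$ through membership queries, for graphs on at most $k$ vertices.

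\subparagraph{The problem.}
An \emph{instance} is a triple $(G,\mu_0,k)$, where $\mu_0=(S_0,H_0,\phi_0)$ is an allowed modification of $G$. A \emph{solution} is an allowed modification $\mu=(S,H,\phi)$ that extends $\mu_0$ and satisfies $|S|\le k$ and $G^\mu\in\Hcal$. This is the problem \textsc{$\Lcal$-Annotated Replacement to $\Hcal$}. Its special case $S_0=\emptyset$ is \textsc{$\Lcal$-Replacement to $\Hcal$}.

\begin{theorem}[{Theorems 2.1 and 2.3 of~\cite{MST25}}]\label{thm:main}
Let $\Lcal$ be a hereditary replacement action. Given an instance $(G,\mu_0,k)$ with $n=|V(G)|$, one can find a solution, or decide that there is none, in time $2^{\poly(k)}\cdot n^2$. The degree of the polynomial depends only on $s$.
\end{theorem}

\subparagraph{Some conventions.}
From now on $\Lcal$ is hereditary, and $n$ is the number of vertices of the original input. Graphs without a $K_s$-minor have linearly many edges, so by Observation~\ref{obs:mod}(a) a graph with a solution has $\Ocal((k+1)n)$ edges. We check this bound and the inequality $|S_0|\le k$ once at the start, and assume both afterwards. We write $G_0=G^{\mu_0}$.

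\section{Flat walls and patches}\label{sec:walls}

\subsection{Walls}

Let $r\ge3$ be odd. Take the grid on $[2r]\times[r]$, remove the edges $\{(x,y),(x,y+1)\}$ with $x+y$ odd, and then remove the two vertices of degree one. A subdivision of this graph is an \emph{$r$-wall}, or a wall of \emph{height} $r$. Its \emph{perimeter} is the outer cycle, and its four \emph{corners} are the ends of the top and bottom rows. We say that a graph $G$ is \emph{$k$-far} if $G-S\notin\Hcal$ for every set $S$ of at most $k$ vertices.

\begin{proposition}[\cite{SST22}]\label{prop:wall}
Given $G$, $k$, and an odd $r\ge3$, one can in time $2^{\poly(k+r)}\cdot n$ either report that $G$ is $k$-far, or report that $G$ has treewidth $\Ocal(k+r)$, or find an $r$-wall in $G$.
\end{proposition}

We need only the following part of the Flat Wall Theorem, in the algorithmic version of Kawarabayashi, Thomas, and Wollan. The set $K$ below is the side of their separation that contains the wall.

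\begin{proposition}[{\cite[Theorems 1.4 and 1.9]{KTW18}}]\label{prop:flat}
Given $G$, $t$, an odd $r\ge 3$, and a wall of height at least $49152\,t^{24}(60t^2+r)$ in $G$, one can in time $\Ocal(t^{24}|E(G)|+|V(G)|)$ find either a $K_t$-minor of $G$ or the following: a set $A$ of at most $12288\,t^{24}$ vertices, an $r$-wall $W$ in $G-A$ with a choice of corners, and a set $K$ with $V(W)\subseteq K\subseteq V(G)\setminus A$, such that
\begin{itemize}
\item every vertex of $K$ with a neighbor outside $K\cup A$ lies on the perimeter of $W$, and
\item $G[K]$ has no two disjoint paths joining the two pairs of diagonally opposite corners.
\end{itemize}
\end{proposition}

\subsection{Patches}

An \emph{$N$-patch} of a graph is a family of disjoint connected sets $Q_{x,y}$, for $-N\le x,y\le N$, called \emph{bags}, with two properties.
\begin{enumerate}
\item[(P1)] If $|x-x'|+|y-y'|=1$, then $Q_{x,y}$ and $Q_{x',y'}$ are adjacent.
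\item[(P2)] If $|x|,|y|<N$, then each neighbor of $Q_{x,y}$ lies in a bag $Q_{x',y'}$ with $|x-x'|\le1$ and $|y-y'|\le1$.
\end{enumerate}

\begin{lemma}\label{lem:patch}
Given $G$, $k$, and $N\ge1$, one can in time $2^{\poly(k+N)}\cdot n$ either report that $G$ is $k$-far, or report that $G$ has treewidth $\poly(k+N)$, or find a set $A$ of at most $12288(k+s)^{24}$ vertices and an $N$-patch of $G-A$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:wall} and then Proposition~\ref{prop:flat}, with $t=k+s$ and $r=2N+1$ in the latter. A graph with a $K_{k+s}$-minor is $k$-far, so we may assume that we obtain $A$, $W$, and $K$.

For now we index the bags by $[r]^2$. Put the vertices $(2x-1,y)$ and $(2x,y)$ of $W$, when they exist, in $Q_{x,y}$. Put the inner vertices of each subdivided edge in the bag of one of its ends. Then (P1) holds, the perimeter lies in the boundary bags, and the corners lie in the four corner bags. Next, as long as some vertex of $K$ outside the bags is adjacent to a bag, add it to one such bag. Afterwards every neighbor in $G-A$ of a non-boundary bag lies in a bag.

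Suppose that a non-boundary bag $Q_{x,y}$ is adjacent to a bag $Q_{x',y'}$ that violates (P2). By the symmetries of the square, we may assume that $x'\ge x+2$ and $y'<r$. Consider the following two routes through the bags, where $\to$ follows a row or a column and $\leadsto$ uses the offending edge:
\begin{gather*}
(1,r)\to(x,r)\to(x,y)\leadsto(x',y')\to(x',1)\to(r,1),\\
(1,1)\to(x+1,1)\to(x+1,r)\to(r,r).
\end{gather*}
As $y>1$ and $y'<r$, they have no bag in common. They therefore yield two disjoint paths of $G[K]$ between diagonally opposite corners, a contradiction.
\end{proof}

\subparagraph{Regions.}
Given an $N$-patch and an interval $I=[a,b]\subseteq[0,N]$ of length at least two, the \emph{region} of $I$ is
\[
D(I)=\bigcup\{Q_{x,y} : a<x<b,\ |y|<b-a\}.
\]
Properties (P1) and (P2) give the following.

\begin{observation}\label{obs:region}
Regions are connected, and $I'\subseteq I$ implies $D(I')\subseteq D(I)$. If $1\le a$ and $b<N$, then $D([a-1,b+1])\setminus D([a,b])$ is connected. This set contains all neighbors of $D([a,b])$ and all bags $Q_{a,y}$ with $|y|\le b-a$.
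\end{observation}

\section{The algorithm}\label{sec:algo}

\subsection{Main ingredients}

The first ingredient finds an irrelevant set in a region that sees few apices. We prove it in Section~\ref{sec:irr}.

\begin{theorem}\label{thm:irr}
There are a polynomial $f$ and an algorithm with the following input and output.

\smallskip\noindent\textbf{Input:} An instance $(G,\mu_0,k)$, a set $A$ with $V(H_0)\subseteq A\subseteq V(G_0)$, a patch of $G_0-A$, and an interval $I^*$ of length $f(k)$ such that $D(I^*)$ has fewer than $s$ neighbors in $A$.

\smallskip\noindent\textbf{Output:} A non-empty set $Y\subseteq V(G)\setminus S_0$ such that $(G,\mu_0,k)$ has a solution if and only if $(G-Y,\mu_0,k)$ has one.

\smallskip\noindent
The running time is $\poly(k)\cdot n\cdot|Y|$. Within the same time, a solution of the second instance can be turned into a solution of the first.
\end{theorem}

The second ingredient, proved in Section~\ref{sec:obl}, handles the opposite situation.

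\begin{lemma}\label{lem:obl}
Let $(G,\mu_0,k)$ be an instance and let $A^*$ be a set of $s$ vertices of $G_0$. Suppose that $G-S_0-A^*$ has $k+s$ disjoint connected sets, each adjacent in $G_0$ to every vertex of $A^*$. Then every solution modifies a vertex of $A^*\setminus V(H_0)$.
\end{lemma}

The third ingredient is the subject of Section~\ref{sec:tw}.

\begin{theorem}\label{thm:tw}
An instance $(G,\mu_0,k)$ in which $G$ has treewidth at most $w$ can be solved in time $2^{\poly(k+w)}\cdot n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Set
\[
\alpha=12288(k+s)^{24}+k,\qquad M=(k+s)\alpha^s,\qquad N=M\cdot f(k).
\]
All three numbers are polynomial in $k$. On an instance $(G,\mu_0,k)$ we proceed as follows.

\subparagraph{Step 1 (finding a patch).}
Apply Lemma~\ref{lem:patch} to $G-S_0$, $k$, and $N$. If $G-S_0$ is $k$-far, there is no solution by Observation~\ref{obs:mod}(a). If its treewidth is $\poly(k)$, then so is that of $G$, and we finish with Theorem~\ref{thm:tw}. Otherwise, adding $V(H_0)$ to the set returned by the lemma gives a set $A$ of size at most $\alpha$ and an $N$-patch of $G_0-A$. Cut $[0,N]$ into $M$ intervals of length $f(k)$. Their regions are disjoint and connected.

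\subparagraph{Step 2 (irrelevant set case).}
If one of these regions has fewer than $s$ neighbors in $A$, compute $Y$ by Theorem~\ref{thm:irr} and recurse on $(G-Y,\mu_0,k)$. If a solution is returned, convert it into a solution for $G$.

\subparagraph{Step 3 (branching case).}
Otherwise, choose $s$ neighbors in $A$ for each of the $M$ regions. Some set $A^*$ is chosen at least $k+s$ times, so by Lemma~\ref{lem:obl} every solution modifies a vertex $v\in A^*\setminus V(H_0)$. If $|S_0|=k$, there is no solution. If $|S_0|<k$, recurse on $(G,\mu_1,k)$ for every such $v$ and every allowed extension $\mu_1$ of $\mu_0$ to $S_0\cup\{v\}$. Since $\Lcal$ is hereditary, every solution extends one of these $\mu_1$. Conversely, a solution that extends $\mu_1$ also extends $\mu_0$.

\subparagraph{Running time.}
In Step~3 the vertex $v$ is deleted, or mapped to a vertex of $H_0$, or mapped to a new vertex with some neighborhood in $H_0$. This gives at most $s(1+k+2^k)$ branches. A root-to-leaf path of the recursion tree branches at most $k$ times, so there are $2^{\Ocal(k^2)}$ such paths. A call costs $2^{\poly(k)}\cdot n\cdot|Y|$ if it deletes a set $Y$, and $2^{\poly(k)}\cdot n$ otherwise. The sets deleted along one path are disjoint, so the total time is $2^{\poly(k)}\cdot n^2$. \qed

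\section{Irrelevant set}\label{sec:irr}

In this section we prove Theorem~\ref{thm:irr}. We start with two elementary lemmas, then prove the combing lemma, and finally exchange regions.

\subsection{Boundaried graphs}

A \emph{boundaried graph} is a pair $\mathbf G=(G,B)$ with $B\subseteq V(G)$. A \emph{context} for the \emph{boundary} $B$ is a graph $C$ together with a partial map $\psi\colon B\to V(C)$, which need not be injective. To form $C\oplus\mathbf G$, take the disjoint union of $C$ and $G$, identify each $b\in B$ with $\psi(b)$, or delete $b$ if $\psi(b)$ is undefined, and discard loops and repeated edges.

The context is \emph{small} if $|V(C)|\le 2|B|+s^2$. It is \emph{plain} for $\mathbf G$ if $\psi$ is an isomorphism from $G[B]$ onto an induced subgraph of $C$.

\begin{lemma}\label{lem:small}
Let $\mathbf G_1$ and $\mathbf G_2$ have the same boundary $B$. If some context $C$ satisfies $C\oplus\mathbf G_1\notin\Hcal$ and $C\oplus\mathbf G_2\in\Hcal$, then so does a small context, which is plain if $C$ is.
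\end{lemma}

\begin{proof}
Call the vertices of $C$ outside $\psi(B)$ \emph{free}. Delete free vertices, and contract edges between two free vertices, for as long as $C\oplus\mathbf G_1$ stays outside $\Hcal$. These operations keep $C\oplus\mathbf G_2$ in $\Hcal$, and they keep a plain context plain.

Now fix a model of some $F\in\Fcal$ in $C\oplus\mathbf G_1$. Choose a spanning tree of each branch set and an edge realizing each edge of $F$. Every free vertex lies in a tree, and no tree edge joins two free vertices. At most $s^2$ free vertices are ends of chosen edges or form a whole branch set. Any other free vertex has at least two tree neighbors, since a leaf could be deleted, and these neighbors lie in $\psi(B)$. As the trees form a forest, there are at most $|B|$ such vertices.
\end{proof}

\subsection{An auxiliary lemma}

\begin{lemma}\label{lem:zoom}
Let $\theta,\ell_0\ge2$ and $q\ge0$ be integers, and let $I_0$ be an interval of length $\ell_0\theta^{q+1}$. Let $g$ assign a value in $\{0,\dots,q\}$ to each subinterval of length at least $\ell_0$. Suppose that $g$ is non-decreasing, or non-increasing, with respect to inclusion. Then there are an integer $\ell\ge\ell_0$ and an interval $I\subseteq I_0$ of length $\theta\ell$ such that $g$ is constant on the subintervals of $I$ of length at least $\ell$.
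\end{lemma}

\begin{proof}
Start with $I=I_0$. While $I$ has a subinterval $I'$ that is exactly $\theta$ times shorter and has $g(I')\ne g(I)$, replace $I$ by $I'$. The value always moves in the same direction, so this happens at most $q$ times. At the end $I$ has length $\theta\ell$ with $\ell\ge\ell_0$, and all its subintervals of length $\ell$ have value $g(I)$. By monotonicity, so do the longer ones.
\end{proof}

\subsection{Combing without planarity}

\subparagraph{Linkages.}
A \emph{linkage} is a subgraph whose components are paths. The ends of these paths are its \emph{terminals}, and the set of their pairs of ends is its \emph{pattern}. A linkage of a graph is \emph{vital} if it contains every vertex and no other linkage has the same pattern.

\begin{proposition}[\cite{RS09}]\label{prop:vital}
For every $p$ there is $w(p)$ such that every graph with a vital linkage of at most $p$ paths has treewidth at most $w(p)$.
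\end{proposition}

\subparagraph{Annuli.}
An \emph{$(m,c)$-annulus} of a graph $J$ assigns to each vertex a \emph{level} in $\{0,\dots,m+1\}$ and specifies sets $X_{i,j}$, for $i\in[m]$ and $j\in[c]$, so that
\begin{itemize}
\item the levels of adjacent vertices differ by at most one,
\item for $i\in[m]$, the set $R_i$ of vertices of level $i$, called a \emph{ring}, is connected,
\item $X_{i,1},\dots,X_{i,c}$ are disjoint connected subsets of $R_i$, and
\item $X_{i,j}$ is adjacent to $X_{i+1,j}$ for $i<m$.
\end{itemize}
To \emph{pinch} the ring $R_z$ is to contract each $X_{z,j}$ to a single vertex and delete the rest of $R_z$.

\begin{lemma}\label{lem:comb}
For every $p$ there are integers $m>c\ge1$ with the following property. Let $J$ be a graph with an $(m,c)$-annulus, and let $L$ be a linkage of at most $p$ paths with no terminal in a ring. Then some ring can be pinched so that the resulting graph has a linkage with the pattern of $L$.
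\end{lemma}

\begin{proof}
Let $c=w(p)+1$, $\theta=2\cdot c!+2$, and $m=(2c+1)\theta^{c+1}+1$. Call an edge \emph{cheap} if its ends lie in the same ring, and \emph{costly} otherwise. Among the linkages with the given pattern, choose $L$ with the fewest costly edges.

Let $[a,b]\subseteq[1,m]$ have length at least two. A \emph{crossing} of $[a,b]$ is a subpath of $L$ with ends on levels $a$ and $b$ whose inner vertices have levels strictly between $a$ and $b$. Its interior is a component of the part of $L$ lying strictly between these levels. In particular, distinct crossings have disjoint interiors.

\begin{claim}\label{cl:few}
An interval of length at least $2c+1$ has at most $c$ crossings.
\end{claim}

\begin{cproof}
Take the union of $L$ and the graphs $J[R_i]$, over the rings that meet $L$. Partition each such ring into connected sets, each containing exactly one component of $L[R_i]$, and contract these sets. We obtain a graph $U$ in which $L$ has become a spanning linkage $L'$. The edges of $L'$ are the costly edges of $L$, and all other edges of $U$ come from cheap edges. Any other linkage of $U$ with the same pattern omits an edge of $L'$, and so lifts to a linkage of $J$ with fewer costly edges than $L$. Hence $L'$ is vital, and $U$ has treewidth at most $c-1$.

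Suppose that there are $c+1$ crossings. Their interiors remain disjoint in $U$, and each meets $c+1$ fixed rings lying strictly inside the interval. The unions of one of these interiors with one of these rings form a bramble of order at least $c+1$. So $U$ has treewidth at least $c$, a contradiction.
\end{cproof}

A crossing of an interval contains a crossing of each subinterval, so the number of crossings is non-increasing with respect to inclusion. By Lemma~\ref{lem:zoom}, there are $\ell\ge2c+1$, $r\le c$, and an interval $[a,b]$ of length $\theta\ell$ whose subintervals of length at least $\ell$ all have exactly $r$ crossings. Call the crossings $P_1,\dots,P_r$ of $[a,b]$ \emph{rivers}, and direct them from level $a$ to level $b$. For each subinterval of length $\ell$, every river contains exactly one of its crossings, and there are no others. This has two consequences.

\begin{enumerate}
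\item[(i)] \emph{After reaching a level $y$, a river never returns to level $y-\ell$.} Otherwise it would contain two crossings of $[y-\ell,y]$.
\item[(ii)] \emph{Every vertex $v$ of $L$ with level in $[a+\ell,b-\ell]$ lies on a river.} Indeed, follow $L$ from $v$ until it first reaches level $a$ or $b$. This subpath contains a crossing of $[a,a+\ell]$ or of $[b-\ell,b]$, so it enters the interior of a river. That interior is a component of the part of $L$ strictly between levels $a$ and $b$, and hence contains $v$.
\end{enumerate}

For $0\le u\le c!$, let $y_u=a+(2u+1)\ell$, and let $x_j^u$ be the first vertex of $P_j$ on level $y_u$. For $u<c!$, let $P_j^u$ be the subpath of $P_j$ from $x_j^u$ to $x_j^{u+1}$, and let $Z_u$ be the union of the rings with levels $y_u+1,\dots,y_u+\ell$. By (i) and (ii), $L$ meets $Z_u$ only in inner vertices of $P_1^u,\dots,P_r^u$. Let $z_u=y_u+c+1$, so that $Z_u$ has at least $c$ rings on each side of $R_{z_u}$.

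\begin{claim}\label{cl:stage}
After pinching $R_{z_u}$, there are $r$ disjoint paths from $\{x_1^u,\dots,x_r^u\}$ to $\{x_1^{u+1},\dots,x_r^{u+1}\}$ that use only vertices coming from $Z_u$ and from $P_1^u,\dots,P_r^u$.
\end{claim}

\begin{cproof}
Write $z=z_u$, and let $X$ be the set of the $r$ vertices obtained from $X_{z,1},\dots,X_{z,r}$. Consider the subgraph induced by $X$, the rings $R_{z-c},\dots,R_{z-1}$, and the initial part of each $P_j^u$ before its first vertex on level $z$. A set of fewer than $r$ vertices misses one of these initial parts, one of these rings, and one of the $r$ connected sets $X_{z-c,j}\cup\dots\cup X_{z,j}$ with $j\le r$. The ring meets the other two, so this set does not separate $\{x_1^u,\dots,x_r^u\}$ from $X$. By Menger's theorem, $r$ disjoint paths join these two sets. Apart from their ends in $X$, they lie below level $z$.

In the same way, use the rings $R_{z+1},\dots,R_{z+c}$ and the final part of each $P_j^u$ after its last vertex on level $z$. We get $r$ disjoint paths from $X$ to $\{x_1^{u+1},\dots,x_r^{u+1}\}$ that lie above level $z$ apart from $X$. Concatenate the two families.
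\end{cproof}

The paths of Claim~\ref{cl:stage} join $x_j^u$ to $x_{\sigma_u(j)}^{u+1}$ for some permutation $\sigma_u$ of $[r]$. Two of the $c!+1$ products $\sigma_{u-1}\circ\dots\circ\sigma_0$, for $0\le u\le c!$, are equal. Hence $\sigma_{u'-1}\circ\dots\circ\sigma_u$ is the identity for some $u<u'$.

For every $t$ with $u\le t<u'$, pinch $R_{z_t}$ and replace $P_1^t,\dots,P_r^t$ by the paths of Claim~\ref{cl:stage}. The sets $Z_t$ are disjoint, and each meets $L$ only in the subpaths being replaced there, so the result is a linkage. It still joins $x_j^u$ to $x_j^{u'}$ for every $j$, so it has the pattern of $L$. Undoing all pinches but one proves the lemma.
\end{proof}

\subsection{Finding an irrelevant set}

Let $p=2s^2$, take $m$ and $c$ from Lemma~\ref{lem:comb}, and set $\ell_0=(3p+1)m$ and $\theta=4k+5$. We use the notation of Theorem~\ref{thm:irr}, and we let $A'$ be the set of neighbors of $D(I^*)$ in $A$. Thus $|A'|<s$.

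\subparagraph{Profiles.}
For an interval $I=[a,b]\subseteq I^*$ of length at least $\ell_0$, we define a boundaried graph $\mathbf D(I)$ with boundary $A'\cup[c]$, where the elements of $[c]$ are new vertices. Start with $G_0[D(I)]$. Join each vertex of $A'$ to its neighbors in $D(I)$, and join each $j\in[c]$ to the neighbors of the bag $Q_{a,j}$ in $D(I)$. There are no edges inside the boundary.

The \emph{profile} of $I$ is the set of small contexts $C$, up to isomorphism, with $C\oplus\mathbf D(I)\notin\Hcal$. The number of small contexts is at most a constant $q$ depending only on $s$.

If $I'=[a',b']\subseteq I$, then $C\oplus\mathbf D(I')$ is a minor of $C\oplus\mathbf D(I)$ for every context $C$. To see this, contract the bags $Q_{x,j}$ with $a<x\le a'$ into the boundary vertex $j$, for each $j\in[c]$. So the profile of $I'$ is contained in that of $I$.

We call $I\subseteq I^*$ \emph{$\ell$-uniform} if $\ell\ge\ell_0$, the length of $I$ is $\theta\ell$, and all its subintervals of length at least $\ell$ have the same profile. In this case, for $0\le i\le k+1$, let $I_i$ be the interval of length $(4i+1)\ell$ with the same midpoint as $I$, and let $Y_i=D(I_i)$. Note that $I_{k+1}=I$.

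\begin{lemma}\label{lem:exchange}
Let $I$ be $\ell$-uniform and let $0\le i\le k$. Let $\nu$ be a modification of $G$ that extends $\mu_0$ and modifies no vertex of $Y_{i+1}$. If $G^\nu-Y_i\in\Hcal$, then $G^\nu\in\Hcal$.
\end{lemma}

\begin{proof}
Let $J=G^\nu$, and let $\psi\colon V(G_0)\to V(J)$ be the partial map of Observation~\ref{obs:mod}(b). It is the identity on $Y_{i+1}$, and $\psi(A')$ is disjoint from $Y_{i+1}$. Write $I_i=[a,b]$ and set
\[
K_j=[a-\ell-j,\ b+\ell+j]\quad(0\le j\le\ell),\qquad R_j=D(K_j)\setminus D(K_{j-1})\quad(1\le j\le\ell).
\]
Then $K_\ell=I_{i+1}$. By Observations~\ref{obs:mod}(b) and~\ref{obs:region}, the set $R_j$ is connected in $J$ and contains all neighbors of $D(K_{j-1})$ outside $\psi(A')$. It also contains the bags $Q_{x,1},\dots,Q_{x,c}$, where $x$ is the left end of $K_{j-1}$. We name them $X_{j,1},\dots,X_{j,c}$.

Suppose that $J$ contains a model of some $F\in\Fcal$. Choose an edge realizing each edge of $F$, and shrink each branch set to a tree that is a single vertex or has all its leaves among the ends of the chosen edges. Let $T$ consist of $\psi(A')$, the ends of the chosen edges, and the vertices whose degree in their tree is not two. There are at most $s(s-1)$ ends, hence at most $s(s-1)$ vertices of degree three or more, and at most $s$ vertices of degree zero. So $|T|\le p$.

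Removing $T$ from the trees leaves a linkage $L$. Each of its paths links two vertices of $T$ in a forest, so it has at most $p$ paths. Replacing $L$ by any linkage that avoids $T$ and has the same pattern gives a model of $F$ again.

Since $\ell\ge(3p+1)m$, some $m$ consecutive sets $R_j$ contain no vertex of $T$ and no terminal of $L$. They are the rings of an $(m,c)$-annulus of $J-T$, in which the vertices inside them have level $0$ and those outside have level $m+1$. By Lemma~\ref{lem:comb}, pinching one of them, say $R_z$, turns $J$ into a graph $J'\notin\Hcal$.

Let $K=K_{z-1}$ and $C=J'-D(K)$. We make $C$ a context for $A'\cup[c]$ by using $\psi$ on $A'$ and sending $j\in[c]$ to the vertex obtained from $X_{z,j}$. Then
\[
C\oplus\mathbf D(K)=J'\notin\Hcal .
\]
Let $K'$ be the interval of length $\ell$ with the same left end as $K$. Its right end is $a-z+1\le a$, so $D(K')$ is disjoint from $Y_i$. Because the left ends agree,
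\[
C\oplus\mathbf D(K')=J'-\bigl(D(K)\setminus D(K')\bigr).
\]
This graph is a minor of $J-Y_i$, so it belongs to $\Hcal$. By Lemma~\ref{lem:small}, the intervals $K$ and $K'$ have different profiles. This contradicts the uniformity of $I$.
\end{proof}

To compute profiles we use the algorithm of Korhonen, Pilipczuk, and Stamoulis. It is faster than we need.

\begin{proposition}[\cite{KPS24}]\label{prop:test}
Membership of a $t$-vertex graph in $\Hcal$ can be tested in time $t^{1+o(1)}$, and in particular in time $\Ocal(t^{3/2})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Let $\ell_1=\ell_0\theta^{q+1}$ and $f(k)=\ell_1\theta^{q+1}$. We find an $\ell$-uniform interval by applying Lemma~\ref{lem:zoom} to the cardinality of the profile. This suffices because nested profiles of equal cardinality are equal. There are two cases.

\begin{itemize}
\item Some subinterval of $I^*$ of length $\ell_1$ has a region with at most $\sqrt n$ vertices. We apply the lemma inside that subinterval, with minimum length $\ell_0$. Each profile is computed in time $\poly(k)\cdot n$.
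\item Otherwise, we apply the lemma to $I^*$, with minimum length $\ell_1$. Each profile is computed in time $\poly(k)\cdot n^{3/2}$. Since $\ell\ge\ell_1$, we have $|Y_0|>\sqrt n$.
\end{itemize}

We output $Y=Y_0$. There are $\poly(k)$ intervals, so in both cases the running time is $\poly(k)\cdot n\cdot|Y|$.

If $\mu=(S,H,\phi)$ is a solution of $(G,\mu_0,k)$, then $\mu|_{S\setminus Y}$ is a solution of $(G-Y,\mu_0,k)$, by heredity and Observation~\ref{obs:mod}(a).

Conversely, let $\mu=(S,H,\phi)$ be a solution of $(G-Y,\mu_0,k)$. One of the $k+1$ disjoint sets $Y_{i+1}\setminus Y_i$, for $0\le i\le k$, misses $S$. For this $i$, regard $\nu=\mu|_{S\setminus Y_i}$ as a modification of $G$. It is allowed, it extends $\mu_0$, and it modifies no vertex of $Y_{i+1}$. By Observation~\ref{obs:mod}(a), $G^\nu-Y_i$ is a subgraph of $(G-Y)^\mu$, so it belongs to $\Hcal$. By Lemma~\ref{lem:exchange}, $\nu$ is a solution of $(G,\mu_0,k)$.
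\end{proof}

\section{Obligatory vertex}\label{sec:obl}

\begin{proof}[Proof of Lemma~\ref{lem:obl}]
Suppose that a solution $\mu$ modifies no vertex of $A^*\setminus V(H_0)$. Then the map of Observation~\ref{obs:mod}(b) is the identity on $A^*$. At least $s$ of the $k+s$ connected sets contain no modified vertex. In $G^\mu$, each of them is still connected and adjacent to all of $A^*$. So $G^\mu$ has a $K_{s,s}$-minor and hence a $K_s$-minor, which is impossible.
\end{proof}

\section{The case of bounded treewidth}\label{sec:tw}

Two boundaried graphs $\mathbf G_1=(G_1,B)$ and $\mathbf G_2=(G_2,B)$ are \emph{equivalent} if $G_1[B]=G_2[B]$ and, for every plain context $C$, the graphs $C\oplus\mathbf G_1$ and $C\oplus\mathbf G_2$ are both in $\Hcal$ or both outside it. We use the following theorem of Baste, Sau, and Thilikos.

\begin{proposition}[\cite{BST23}]\label{prop:rep}
For every boundaried graph $\mathbf G=(G,B)$ with no $K_s$-minor, there is a boundaried graph $\mathbf R=(R,B)$ with $R[B]=G[B]$ and $|V(R)|=\Ocal(|B|+1)$ such that, for every plain context $C$, the graphs $C\oplus\mathbf G$ and $C\oplus\mathbf R$ have the same minors on at most $s$ vertices.
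\end{proposition}

For $G\in\Hcal$, the \emph{representative} of $(G,B)$ is the lexicographically first among the smallest boundaried graphs equivalent to it. It has $\Ocal(|B|+1)$ vertices. By Lemma~\ref{lem:small}, equivalence can be tested on small contexts, so exhaustive search finds the representative in time $2^{\poly(|V(G)|)}$.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
We first guess the solution up to the names of its vertices. That is, we guess a graph $H_1$ on a set $P\supseteq S_0$ of at most $k$ \emph{names}, and a pair $(H,\phi)\in\Lcal(H_1)$ whose restriction to $S_0$ is $(H_0,\phi_0)$. There are $2^{\Ocal(k^2)}$ guesses.

\subparagraph{Labelings.}
A \emph{labeling} $\kappa$ of a set $V'\subseteq V(G)$ gives each vertex of $V'$ either a name or a subset of $V(H)$, subject to two rules.
\begin{enumerate}
\item[(L1)] The names define an isomorphism from the subgraph of $G$ induced by the named vertices onto an induced subgraph of $H_1$. Each vertex of $S_0\cap V'$ has itself as its name.
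\item[(L2)] If an unnamed vertex $u\in V'$ is adjacent to a vertex named $i$, and $\phi(i)\neq\emptyset$, then $\phi(i)\in\kappa(u)$.
\end{enumerate}
Let $G_\kappa$ be the union of $H$ and the subgraph of $G$ induced by the unnamed vertices of $V'$, with each such vertex $u$ joined to all of $\kappa(u)$.

A labeling of $V(G)$ that uses all names defines an allowed modification $\mu$ extending $\mu_0$. The graph $G^\mu$ is a subgraph of $G_\kappa$, with equality when the sets $\kappa(u)$ are as small as (L2) permits. So it suffices to look for such a labeling with $G_\kappa\in\Hcal$.

\subparagraph{Signatures.}
In time $2^{\Ocal(w)}\cdot n$, compute a nice tree decomposition of width at most $2w+1$ with $\Ocal((w+1)n)$ nodes, in which the root and the leaves have empty bags~\cite{Kor21,CFK15}. For a node $t$, let $\beta_t$ be its bag and let $V_t$ be the union of the bags in its subtree.

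Let $\kappa$ be a labeling of $V_t$ with $G_\kappa\in\Hcal$. Give $G_\kappa$ the boundary consisting of $V(H)$ and the unnamed vertices of $\beta_t$. The \emph{record} of $\kappa$ consists of the set of names used, the restriction of $\kappa$ to $\beta_t$, and the representative $\mathbf R$ of this boundaried graph. The \emph{signature} of $t$ is the set of all these records. By Proposition~\ref{prop:rep}, it has $2^{\poly(k+w)}$ elements.

\subparagraph{Dynamic programming.}
We compute the signatures from the leaves up.
\begin{itemize}
\item \emph{Leaf nodes.} No name is used, and $\mathbf R=(H,V(H))$.
\item \emph{Introduce nodes.} Try every label for the new vertex $v$. All neighbors of $v$ in $V_t$ lie in the bag, so (L1) and (L2) can be checked from the record. If $v$ is named, add its name to the set of names used. Otherwise, add $v$ to $\mathbf R$ as a boundary vertex adjacent to $\kappa(v)$ and to its unnamed neighbors in the bag.
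\item \emph{Forget nodes.} Drop the label of the forgotten vertex. If this vertex is unnamed, remove it from the boundary of $\mathbf R$, but not from the graph.
\item \emph{Join nodes.} Combine two records if they agree on the bag, share only names that appear on the bag, and no edge of $H_1$ joins a name used only by the first to a name used only by the second. Unite their sets of names and glue their graphs along the common boundary.
\end{itemize}
After each operation, discard the record if its graph is not in $\Hcal$. Otherwise, replace the graph by its representative.

These operations mirror the way labelings of $V_t$ and their graphs $G_\kappa$ arise from those of the children. They also respect equivalence: a plain context for the result, together with the glued part or the forgotten vertex, if any, is a plain context for the operand. Discarding is safe because $G_\kappa$ only grows when a labeling is extended. By induction, all signatures are computed correctly, in time $2^{\poly(k+w)}$ per node.

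There is a solution for the current guess exactly when some record at the root uses all names. Following back-pointers from that record recovers it.
\end{proof}

\section{Conclusion}\label{sec:concl}

The proof separates the two sides of the problem. Heredity is used only to restrict a solution, in Step~3 and at the end of the proof of Theorem~\ref{thm:irr}. The structural work is all in Lemma~\ref{lem:exchange}, which holds for every modification that avoids a region, whatever its size and whether or not it is allowed. Deleting or identifying apices needs no separate treatment, since both are just choices of a context.

The degree of our polynomial is governed by the number $q$ of small contexts, and hence by the linkage function. It would be interesting to know whether the ideas of~\cite{GSW26} can make this degree independent of $\Hcal$ while keeping the proof short.

\end{document}
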